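\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\bv}{\mathsf{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lefty}{\mathsf{left}}
\newcommand{\righty}{\mathsf{right}}

\title{Distance-preserving Subgraphs of Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many branching vertices (vertices of degree at least three) does a subgraph need in order to preserve the distances among $k$ terminals? Gajjar and Radhakrishnan showed that the worst-case answer for interval graphs is $\Theta(k\log k)$, and asked about chordal graphs. We answer their question and sharpen their theorem.
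\begin{enumerate}
\item The bound $\Theta(k\log k)$ holds for the class of all strongly chordal graphs.
\item For chordal graphs of leafage at most $\ell$, the answer is $\Theta(k\log k+k\ell)$ for all $2\le\ell\le k$. Interval graphs are the case $\ell=2$.
\item For arbitrary chordal graphs, the answer is $(1/4+o(1))k^2$.
\item For interval graphs and large $k$, the answer lies between $0.789\,k\log_2k$ and $k\log_2k+9k$.
\end{enumerate}
The first three upper bounds come from one construction, which spends $O(k\log k)$ branching vertices to reduce the problem to pairs at distance two. The lower bound for interval graphs is built from the lattice $\mathbb{Z}[\sqrt3]$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, undirected and unweighted, and logarithms are to the base two unless indicated otherwise. We study the following quantity, introduced by Gajjar and Radhakrishnan~\cite{GR17}.

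\begin{Definition}
Let $G$ be a graph with a set $R$ of terminals. A subgraph $H$ is \textbf{distance-preserving} if $d_H(s,t)=d_G(s,t)$ for all $s,t\in R$. A vertex is \textbf{branching} if its degree in $H$ is at least three. We write $\bv(G,R)$ for the least number of branching vertices in a distance-preserving subgraph. For a family $\cF$, we write $\bv_\cF(k)$ for the maximum of $\bv(G,R)$ over $G\in\cF$ and $|R|\le k$.
\end{Definition}

The main theorem of~\cite{GR17} is that $\bv_\cI(k)=\Theta(k\log k)$ for the family $\cI$ of interval graphs. We consider three larger families, all defined in Section~\ref{sec:chordal}: the strongly chordal graphs $\cS$, the chordal graphs $\cC_\ell$ of leafage at most $\ell$, and all chordal graphs $\cC$. We have $\cI=\cC_2$ and $\cI\subsetneq\cS\subsetneq\cC$.

\begin{Theorem}[Main result]\label{thm:main}\
\begin{enumerate}
\item[(a)] (Strongly chordal graphs) $\bv_\cS(k)=\Theta(k\log k)$.
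\item[(b)] (Leafage) $\bv_{\cC_\ell}(k)=\Theta(k\log k+k\ell)$, with absolute constants, for $k\ge4$ and $2\le\ell\le k$.
\item[(c)] (Chordal graphs) $\bv_\cC(k)=k^2/4+O\big((k\log k)^{3/2}\big)$.
\end{enumerate}
\end{Theorem}

For interval graphs themselves, we determine the leading constant to within a factor of $1.27$.

\begin{Theorem}[Interval graphs]\label{thm:interval}\
\begin{enumerate}
\item[(a)] (Upper bound) $\bv_\cI(k)\le k\log k+9k$.
\item[(b)] (Lower bound) $\bv_\cI(k)\ge(c-o(1))\,k\log k$, where $c=\dfrac{3}{2\log(2+\sqrt3)}=0.7894\ldots$ This holds even for unit interval graphs.
\end{enumerate}
\end{Theorem}

\noindent\emph{Remark (i).} The argument in~\cite{GR17} gives the constant $1/12$ in the lower bound, and the constant in the upper bound there is unspecified. We do not determine the exact constant.

\smallskip
\noindent\emph{Remark (ii).} Both extensions of the $O(k\log k)$ bound are best possible in their own terms. By Theorem~\ref{thm:main}~(b), the bound holds for $\cC_\ell$ exactly when $\ell=O(\log k)$. Strongly chordal graphs are the chordal graphs that exclude all suns, and excluding only finitely many suns is not enough (Lemma~\ref{lm:suns}).

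\smallskip
Behind Theorem~\ref{thm:main} is a statement about arbitrary families of chordal graphs. For $X\subseteq V(G)$, call $W\subseteq V(G)$ a \emph{cover} of $X$ if every two vertices of $X$ at distance two have a common neighbour in $W$. Let $\kappa_\cF(n)$ be the least integer such that every set of at most $n$ vertices in a graph of $\cF$ has a cover of at most that size. To \emph{add a twin} of $v$ is to add a new vertex adjacent to exactly $v$ and its neighbours.

\begin{Theorem}\label{thm:cover}
Let $\cF$ be a family of chordal graphs.
\begin{enumerate}
\item[(a)] If $\kappa_\cF(n)=O(n)$, then $\bv_\cF(k)=O(k\log k)$. If $\kappa_\cF(n)=O(n^\alpha)$ with $\alpha>1$, then $\bv_\cF(k)=O(k^\alpha)$.
\item[(b)] If $\cF$ is closed under taking induced subgraphs and adding twins, then $\bv_\cF(2n)\ge\kappa_\cF(n)-n$. Hence, for $\alpha>1$, we have $\bv_\cF(k)=O(k^\alpha)$ if and only if $\kappa_\cF(n)=O(n^\alpha)$.
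\end{enumerate}
\end{Theorem}

\subsection{Motivation and Related Work}

Branching vertices matter because the other non-terminals can be contracted away, which leaves a distance-preserving minor in the sense of Krauthgamer, Nguy\^en and Zondiner~\cite{KNZ}. Using that work, it is shown in~\cite{GR17} that general graphs need $\Theta(k^4)$ branching vertices.

The concluding section of~\cite{GR17} proposes perfect graphs and chordal graphs as the next classes to study. Perfect graphs are as hard as general graphs, since subdividing every edge makes a graph bipartite without changing $\bv(G,R)$. Theorem~\ref{thm:main} settles the chordal case.

In a sequel, Gajjar and Radhakrishnan~\cite{GR19} proved a $\Theta(k^2)$ bound for strong products of two interval graphs, and solved the single-source optimization problem on interval graphs. Simonov, Soheil and Verma~\cite{SSV} study the parameterized complexity of finding minimum distance preservers. We know of no earlier bound for chordal graphs better than $O(k^4)$.

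\subsection{Our Techniques}

\textit{Chordal graphs:} We split a tree model recursively at centroids, and route each terminal to its \emph{gate} for the clique at the centroid. Dragan and Ducoffe~\cite{DD} used centroids and gates in this way to compute diameters. The difficulty in our setting is that the $k\log k$ resulting paths may cross one another many times. We avoid this by drawing all of them, apart from two edges each, from a single forest in which paths merge but never separate. The description of shortest paths that permits this is essentially the one in the distance oracle of Munro and Wu~\cite{MW}.

\textit{Interval graphs:} Distances can be read off from depth and preorder in the tree of greedy paths, as in the oracle of He \emph{et al.}~\cite{HMNWW}. For the upper bound we imitate a Fenwick tree~\cite{Fen} on the preorder, paying one branching vertex per access. For the lower bound we keep the grid layout of~\cite{GR17}, and count with the independent rectangles of Demaine \emph{et al.}~\cite{DHIKP}, in the ``vertically separable'' form of Antoniadis \emph{et al.}~\cite{ACC}. The new ingredient is a lattice that supports a larger family of rectangles than the $\frac12m\log m$ hypercube edges of the $m$-point bit-reversal permutation.

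\section{Chordal Graphs}\label{sec:chordal}

A graph is \emph{chordal} if it has no induced cycle of length at least four. We write $N[v]$ for the set consisting of $v$ and its neighbours. We use the following classical descriptions.
\begin{itemize}
\item A graph is chordal if and only if it has a \emph{perfect elimination order}: a linear order $\prec$ in which the later neighbours of each vertex form a clique~\cite{FG}.
\item A graph is chordal if and only if it has a \emph{tree model}: a tree $T$ and a subtree $T_v$ for each vertex $v$, such that distinct vertices are adjacent exactly when their subtrees meet~\cite{Gav}. The \emph{leafage} is the least number of leaves of such a $T$~\cite{LMW}. For a node $z$ of $T$, the set $K_z=\{v:z\in T_v\}$ is a clique.
\item For $j\ge3$, the \emph{$j$-sun} consists of a clique $c_1,\dots,c_j$ and an independent set $o_1,\dots,o_j$, with $o_i$ adjacent to just $c_i$ and $c_{i+1}$ (indices modulo $j$). A chordal graph is \emph{strongly chordal} if it has no induced sun. By~\cite{Far}, such a graph has a linear order $\prec$ in which
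\begin{equation}\label{eq:strong}
x\prec y,\quad w\prec w',\quad w,w'\in N[x],\quad w\in N[y]\quad\Longrightarrow\quad w'\in N[y].
\end{equation}
\end{itemize}
In all upper bounds we assume that $G$ is connected, since components can be treated separately.

\subsection{Shortest Paths in Chordal Graphs}

Fix a perfect elimination order $\prec$ of $G$, and let the \emph{parent} $p(v)$ be the last vertex of $N[v]$. The \emph{greedy path} $P(v)$ is $v,p(v),p(p(v)),\dots$, continued until it reaches a fixed point of $p$.

\begin{Fact}\label{fact:greedy}
(a) A union of $q$ greedy paths has at most $q$ branching vertices. (b) A greedy path has at most two vertices in any clique.
\end{Fact}
\begin{proof}
The union is a rooted forest with at most $q$ childless vertices, and every branching vertex has at least two children. This gives (a). For (b), a vertex $v$ has no neighbour later than $p(v)$, so greedy paths are induced.
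\end{proof}

\begin{Lemma}\label{lm:path}
Any two vertices $a,b$ are joined by a shortest path that consists of an initial segment of $P(a)$, then at most two edges, and then an initial segment of $P(b)$ in reverse.
\end{Lemma}
\begin{proof}
We use induction on $d=d_G(a,b)$, the case $d\le2$ being trivial. Let $d\ge3$, and let $a=x_0,\dots,x_d=b$ be a shortest path. It is induced, so no inner vertex precedes both of its neighbours on the path. Thus the path first ascends in $\prec$ and then descends. As $d\ge3$, we may assume by symmetry that $x_0\prec x_1\prec x_2$.

If $p(a)\ne x_1$, then $x_1\prec p(a)$, and these two later neighbours of $a$ are adjacent. Then $p(a)$ and $x_2$ are later neighbours of $x_1$, so they are equal or adjacent. In every case $d_G(p(a),b)=d-1$, and we apply the induction hypothesis to $p(a)$ and $b$.
\end{proof}

\subsection{Gates}

The existence of gates is known (see~\cite{DD}). We include a proof because we also need the node $x$ below.

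\begin{Lemma}\label{lm:gate}
Let $z$ be a node of a tree model, and let $s$ be a vertex with $d_G(s,K_z)=i\ge1$. There are a vertex $u$ (the \textbf{gate} of $s$) and a node $x\in T_u$ such that:
\begin{enumerate}
\item[(a)] $d_G(s,u)=i-1$, and $x$ lies on every path in $T$ from $T_s$ to $z$;
\item[(b)] every $y\in K_z$ with $d_G(s,y)=i$ satisfies $x\in T_y$, and is therefore adjacent to $u$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The union $T'$ of the subtrees of all vertices within distance $i-1$ of $s$ is a subtree that avoids $z$. Let $x$ be its node nearest to $z$. Then $x$ lies on every path from $T'$ to $z$. Choose $u$ within distance $i-1$ of $s$ with $x\in T_u$. For $y$ as in (b), the subtree $T_y$ meets $T'$ and contains $z$, so it contains $x$. Since such a $y$ exists, $d_G(s,u)$ is exactly $i-1$.
\end{proof}

\section{Proof of the Upper Bounds}

In this section we prove Theorem~\ref{thm:cover}~(a) and the upper bounds in Theorem~\ref{thm:main}. Fix a chordal graph $G$ with $k\ge2$ terminals and a tree model $T$. We first build a subgraph that serves most pairs of terminals, and then complete it in different ways.

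\subsection{The Skeleton}

Give each terminal $s$ a \emph{home}, which is any node of $T_s$. For a subtree $C$ of $T$, let $R_C$ be the set of terminals with home in $C$, and let $n_C=|R_C|$.

We define \emph{pieces} recursively. The tree $T$ is the piece of level $0$. In a piece $C$, choose a centroid $z_C$: a node such that every component $C'$ of $C-z_C$ has $n_{C'}\le n_C/2$. The components with $n_{C'}\ge2$ are pieces of the next level. The pieces of level $j$ are disjoint and have $2\le n_C\le k/2^j$. Hence
\begin{equation}\label{eq:levels}
\sum_Cn_C\le k\log k,\qquad\text{and}\qquad\sum_Cn_C^\alpha\le\sum_{j\ge0}k\,(k/2^j)^{\alpha-1}=O(k^\alpha)\quad\text{for }\alpha>1.
\end{equation}
Every two terminals $s,t$ are \emph{split} at some piece $C$, meaning that $s,t\in R_C$ and $z_C$ lies on the path between their homes.

Consider a piece $C$ and a terminal $s\in R_C$. Write $K_C=K_{z_C}$ and $i_C(s)=d_G(s,K_C)$, and let $a_C(s)$ be a vertex of $K_C$ nearest to $s$. If $s\notin K_C$, let $u_C(s)$ and $x_C(s)$ be the gate and the node given by Lemma~\ref{lm:gate}. Otherwise put $u_C(s)=s$. Fix a shortest path from $s$ to $u_C(s)$ as in Lemma~\ref{lm:path}, and call its (at most two) middle edges its \emph{link}.

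Let $F$ be the union of the paths $P(s)$ and $P(u_C(s))$ over all $C$ and all $s\in R_C$. By~\eqref{eq:levels}, there are at most $2k\log k$ such paths. Let $S$ consist of the branching vertices of $F$, the vertices $a_C(s)$ and $u_C(s)$, and the vertices of all links. By Fact~\ref{fact:greedy}~(a),
\[
|S|\le(2+2+3)\,k\log k=7k\log k.
\]
The \emph{skeleton} is $H_0=F\cup G[S]$. Its branching vertices all lie in $S$, and it contains a shortest path from $s$ to $u_C(s)$ whenever $s\in R_C$.

Call a pair $s,t$ that is split at $C$ \emph{bridged} if $s,t\notin K_C$ and $d_G(s,t)=i_C(s)+i_C(t)$.

\begin{Lemma}[Key lemma]\label{lm:key}
Suppose that $s,t$ are split at $C$.
\begin{enumerate}
\item[(a)] If the pair is not bridged, then $d_{H_0}(s,t)=d_G(s,t)$.
\item[(b)] If it is bridged, then $u_C(s)$ and $u_C(t)$ are at distance two, and some $y\in K_C$ has $x_C(s),x_C(t)\in T_y$. Adding to $H_0$ any path of length two between $u_C(s)$ and $u_C(t)$ creates a shortest path from $s$ to $t$.
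\end{enumerate}
\end{Lemma}
\begin{proof}
We drop the subscript $C$. The subtrees of the vertices on a shortest path from $s$ to $t$ have a connected union that contains both homes. So the path has a vertex $y\in K$, and $d_G(s,t)\ge i(s)+i(t)$. The walk from $s$ to $t$ through $u(s),a(s),a(t),u(t)$ lies in $H_0$ and has length at most $i(s)+i(t)+1$. We may therefore assume that $d_G(s,t)=i(s)+i(t)$. Then $d_G(s,y)=i(s)$ and $d_G(t,y)=i(t)$.

If $s\in K$, then $y=s$ and $t\notin K$. By Lemma~\ref{lm:gate}, $s$ is adjacent to $u(t)$. Both vertices lie in $S$, so $H_0$ contains a path of length $i(t)$ from $s$ to $t$. The case $t\in K$ is symmetric. This proves (a).

If $s,t\notin K$, then Lemma~\ref{lm:gate} shows that $T_y$ contains $x(s)$ and $x(t)$, so $y$ is adjacent to both gates. The gates are at distances $i(s)-1$ and $i(t)-1$ from $s$ and $t$, in $H_0$ as well as in $G$. Part (b) follows.
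\end{proof}

Suppose that, for each piece $C$, a set $W_C$ contains a common neighbour of the two gates of every bridged pair split at $C$. Then $F\cup G[S\cup\bigcup_CW_C]$ is distance-preserving, and so
\begin{equation}\label{eq:master}
\bv(G,R)\le7k\log k+\sum_C|W_C|.
\end{equation}
We may take $W_C$ to be a smallest cover of $\{u_C(s):s\in R_C\}$, so that $|W_C|\le\kappa_\cF(n_C)$ when $G\in\cF$. Theorem~\ref{thm:cover}~(a) now follows from~\eqref{eq:levels}.

\subsection{Strongly Chordal Graphs}

\begin{Theorem}
$\bv_\cS(k)\le8k\log k$.
\end{Theorem}
\begin{proof}
By~\eqref{eq:levels} and~\eqref{eq:master}, it suffices to show that $\kappa_\cS(n)\le n$. Take an order satisfying~\eqref{eq:strong}, and let $m(x)$ be the last vertex of $N[x]$. Suppose that $x\prec y$ are at distance two, with a common neighbour $w$. Either $w=m(x)$, or~\eqref{eq:strong} applies with $w'=m(x)$. In both cases $m(x)\in N[x]\cap N[y]$. Thus $\{m(x):x\in X\}$ is a cover of $X$.
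\end{proof}

\subsection{Chordal Graphs of Given Leafage}

\begin{Theorem}
$\bv_{\cC_\ell}(k)\le9k\log k+2k\ell$ for all $\ell\ge2$.
\end{Theorem}
\begin{proof}
Let $T$ have at most $\ell$ leaves, and fix a piece $C$. For each $s\in R_C\setminus K_C$ and each leaf $f$ of $C$, consider the vertices whose subtrees contain both $x_C(s)$ and $z_C$. The vertex $a_C(s)$ is one of them. Choose one, $w(s,f)$, whose subtree extends farthest along the path from $z_C$ to $f$. Let $W_C$ be the set of chosen vertices.

Let $s,t$ be a bridged pair split at $C$. By Lemma~\ref{lm:gate}~(a), $x_C(t)\in C$, so $x_C(t)$ lies on the path from $z_C$ to some leaf $f$ of $C$. The vertex $y$ of Lemma~\ref{lm:key}~(b) is a candidate for $w(s,f)$, and its subtree contains $x_C(t)$. Hence so does the subtree of $w(s,f)$, which makes $w(s,f)$ adjacent to both gates. Thus~\eqref{eq:master} applies.

Put $e(C)=\sum_{z\in C}\max(\deg_T(z)-2,0)$. The tree $C$ has at most $2+e(C)$ leaves, and the values $e(C)$ on any one level sum to at most $e(T)\le\ell-2$. Therefore
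\[
\sum_C|W_C|\le\sum_Cn_C\,(2+e(C))\le2k\log k+\sum_{j\ge0}\frac{k}{2^j}\,(\ell-2)\le2k\log k+2k\ell.\qedhere
\]
\end{proof}

\subsection{All Chordal Graphs}

\begin{Theorem}
$\bv_\cC(k)\le k^2/4+7k\log k+2(k\log k)^{3/2}$.
\end{Theorem}
\begin{proof}
For each bridged pair, split at $C$ say, choose one common neighbour of the two gates in $K_C$, and add the two corresponding edges to $H_0$. By Lemma~\ref{lm:key}, the result is distance-preserving. The gates lie in $S$, so a branching vertex outside $S$ is a chosen vertex that either was chosen for at least two pairs or lies on $F$.

There are at most $\frac12\binom k2$ vertices of the first kind. By Fact~\ref{fact:greedy}~(b), $K_C$ contains at most $4k\log k$ vertices of $F$. So the piece $C$ contributes at most
\[
\min(n_C^2,\,4k\log k)\le2n_C\sqrt{k\log k}
\]
vertices of the second kind. Summing over $C$ with~\eqref{eq:levels} completes the proof.
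\end{proof}

\section{Proof of the Lower Bounds}

Since $\cI\subseteq\cS$ and $\cI\subseteq\cC_\ell$, both families need $\Omega(k\log k)$ branching vertices, by~\cite{GR17} or by Theorem~\ref{thm:interval}~(b). This finishes Theorem~\ref{thm:main}~(a). The next lemma finishes part (c).

\begin{Lemma}
$\bv_\cC(k)\ge n(n-1)$, where $n=\lfloor k/2\rfloor$.
\end{Lemma}
\begin{proof}
Take pairwise non-adjacent terminals $a_1,b_1,\dots,a_n,b_n$. For $i<j$, add a vertex $w_{ij}$ adjacent to $a_i,a_j,b_j$ and a vertex $w'_{ij}$ adjacent to $b_i,a_j,b_j$. Make the added vertices a clique. The graph is a split graph, and hence chordal.

The vertex $w_{ij}$ is the only common neighbour of $a_i$ and $a_j$, and also of $a_i$ and $b_j$. So it is branching in every distance-preserving subgraph. The same holds for $w'_{ij}$, with $b_i$ in place of $a_i$.
\end{proof}

The remaining bounds rest on one observation. Say that $w\notin X$ is \emph{essential} for $X$ if it is the only common neighbour of two non-adjacent vertices of $X$.

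\begin{Fact}\label{fact:twin}
Add a twin of each vertex of $X$, and let $X$ and the twins be the terminals. Then every essential vertex is branching in every distance-preserving subgraph.
\end{Fact}
\begin{proof}
Let $w$ be the only common neighbour of the non-adjacent vertices $x,y\in X$, and let $x',y'$ be their twins. Then $w$ is also the only common neighbour of $x'$ and $y'$, so its edges to $x,y,x',y'$ are all needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}~(b)]
Choose $G\in\cF$ and a set $X$ of at most $n$ vertices whose smallest cover has size $\kappa_\cF(n)$. Let $W$ be a minimal set such that $X\cup W$ is a cover of $X$. Then $|W|\ge\kappa_\cF(n)-n$, and every vertex of $W$ is essential for $X$ in $G[X\cup W]$. Apply Fact~\ref{fact:twin} to this graph.
\end{proof}

Adding twins does not increase the leafage, since a twin can reuse the same subtree. We can now finish Theorem~\ref{thm:main}~(b).

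\begin{Lemma}
$\bv_{\cC_\ell}(k)=\Omega(k\ell)$ for $k\ge4$ and $2\le\ell\le k$.
\end{Lemma}
\begin{proof}
Put $\ell'=\min(\ell,\lfloor k/2\rfloor)$ and $r=\lfloor k/(2\ell')\rfloor\ge k/(4\ell')$. Let $T$ consist of a centre and $\ell'$ legs, the nodes of each leg being numbered $1,\dots,r$ outwards. Let $X$ contain one vertex for each node other than the centre, with that single node as its subtree.

For all legs $A<A'$ and all $1\le i\le r$, add a vertex whose subtree is the path from node $i$ of $A$ to node $r+1-i$ of $A'$. No other subtree contains both of these nodes, so this vertex is essential for $X$. Fact~\ref{fact:twin} gives $\binom{\ell'}2r\ge k(\ell'-1)/8=\Omega(k\ell)$ branching vertices, with at most $k$ terminals.
\end{proof}

\begin{Lemma}\label{lm:suns}
Fix $r\ge3$. The chordal graphs with no induced $j$-sun for $3\le j\le r$ need $\Omega(k^{1+1/r})$ branching vertices.
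\end{Lemma}
\begin{proof}
By Erd\H{o}s's deletion argument~\cite{Erd}, there is a graph $\Gamma$ on a set $X$ of $\lfloor k/2\rfloor$ vertices with $\Omega(k^{1+1/r})$ edges and no cycle of length at most $r$. Form a split graph with independent set $X$ and clique $E(\Gamma)$, joining each edge of $\Gamma$ to its two ends. Every clique vertex is essential for $X$, so Fact~\ref{fact:twin} gives the bound once twins are added.

It remains to check the suns. The vertices $c_i$ of an induced $j$-sun have non-adjacent neighbours, so they lie in $E(\Gamma)$. Each $o_i$ misses one of them, so the $o_i$ are copies of vertices of $X$, which are distinct because the $o_i$ are pairwise non-adjacent. This yields a $j$-cycle in $\Gamma$, and so $j>r$.
\end{proof}

\section{The Leading Constant for Interval Graphs}

\subsection{The Upper Bound}

We prove Theorem~\ref{thm:interval}~(a). Represent $G$ by intervals $[\lefty(v),\righty(v)]$ with distinct end points, and let $\prec$ order the vertices by right end point. Then $p(v)$ is the last interval that contains $\righty(v)$.

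The map $p$ is monotone. Indeed, if $u\preceq v$, then either $p(u)\preceq v\preceq p(v)$, or $p(u)$ contains $\righty(v)$ and again $p(u)\preceq p(v)$. As $G$ is connected, the edges $vp(v)$ form a spanning tree rooted at the last vertex. Let $h(v)$ be the depth of $v$, and let $v^{(j)}$ be its ancestor of depth $j\le h(v)$. By monotonicity, deeper vertices come earlier in $\prec$.

Let $\sqsubseteq$ be the preorder of this tree in which children are visited in the order $\prec$. By monotonicity, $\sqsubseteq$ agrees with $\preceq$ on vertices of equal depth. Hence
\begin{equation}\label{eq:pre}
v\sqsubseteq s\iff v\preceq s^{(h(v))}\qquad\text{whenever }h(v)\le h(s).
\end{equation}
For a terminal $t$, let $\hat t$ be the $\prec$-first vertex with $\righty(\hat t)\ge\lefty(t)$.

\begin{Claim}\label{cl:dist}
Let $s,t$ be terminals with $\righty(s)<\lefty(t)$, and put $j=h(\hat t)$. Then $h(s)\ge j$. If $\hat t\sqsubseteq s$, then $h(s)>j$ and $d_G(s,t)\ge h(s)-j+1$. Otherwise $j\ge1$ and $d_G(s,t)\ge h(s)-j+2$.
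\end{Claim}
\begin{proof}
We have $s\prec\hat t$, so $h(s)\ge j$. By monotonicity, $p^i(s)$ is the last vertex within distance $i$ of $s$. Every neighbour of $t$ is $\succeq\hat t$, so $p^{d-1}(s)\succeq\hat t$ for $d=d_G(s,t)$. All the assertions now follow from~\eqref{eq:pre}.
\end{proof}

Start with the union $F$ of the greedy paths from the terminals, together with all edges between terminals. We add two kinds of structure. An end of an added edge outside $F$ is \emph{charged} if it is not in $R\cup p(R)$.

\smallskip
\emph{Registers.} Let $A\subseteq R$. For each $j\ge0$ such that $A$ has a member deeper than $j$, define
\[
c_j(A)=\min\nolimits_\prec\{s^{(j)}:s\in A,\ h(s)>j\},\qquad y_j(A)=\min\nolimits_\prec\{s^{(j+1)}:s\in A,\ h(s)>j\}.
\]
Then $c_j=p(y_j)$, and so
\begin{equation}\label{eq:contain}
\text{the interval }c_j\text{ contains }[\righty(y_j),\righty(c_j)].
\end{equation}
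Let $Y_j$ consist of the members of $A$ of depth $j+1$, together with $c_{j+1}$ if it is defined. Its $\prec$-first element is $y_j$. By~\eqref{eq:contain}, every vertex of $Y_j$ is adjacent to $c_j$. The \emph{register} of $A$ consists of all these edges, for all $j$. It gives each $s\in A$ a path of length $h(s)-j$ to $c_j$, for every $j<h(s)$.

A register charges at most $|A|$ vertices. If $A$ has no member of depth $j+1$, then the only edge from $Y_j$ to $c_j$ is already in $F$. Otherwise there are two cases. If $y_j\in A$, then $c_j\in p(R)$, and only $c_{j+1}$ can be charged at this depth. If $y_j=c_{j+1}$, then $c_{j+1}c_j\in F$, and only $c_j$ can be charged.

\smallskip
\emph{Blocks.} A \emph{block} is a pair $(A,Z)$ of sets of terminals such that $\hat t\sqsubseteq s$ for all $s\in A$ and $t\in Z$. To install it, add the register of $A$, and join each $t\in Z$ to $c_{h(\hat t)}(A)$ if that vertex is defined and adjacent to $t$. This charges at most $|A|+|Z|$ vertices.

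Let $s\in A$ and $t\in Z$ satisfy $\righty(s)<\lefty(t)$, and put $j=h(\hat t)$. By Claim~\ref{cl:dist}, $c_j$ is defined. We have $y_j\prec\hat t$ because $y_j$ is deeper, and $\hat t\preceq c_j$ by~\eqref{eq:pre}. By~\eqref{eq:contain}, $c_j$ contains $\lefty(t)$. So we obtain a path of length $h(s)-j+1$ from $s$ to $t$, which is a shortest path.

\begin{Claim}\label{cl:blocks}
There are blocks $(A,Z)$ with $\sum(|A|+|Z|)\le k\log k+4k$ such that every pair of terminals with $\hat t\sqsubseteq s$ has $s\in A$ and $t\in Z$ for one of them.
\end{Claim}
\begin{proof}
For each terminal $t$, create a source item at $t$ and a sink item at $\hat t$. Sort the $2k$ items by $\sqsubseteq$, with sinks first in case of ties. Let $D=\lceil\log2k\rceil$, choose $\theta\in\{0,\dots,2^D-1\}$ uniformly at random, and label the items in order by $\theta,\theta+1,\dots$, written with $D+1$ bits.

For each string $\sigma$ of length at most $D$, form a block from the sources whose labels begin with $\sigma1$ and the sinks whose labels begin with $\sigma0$. A pair with $\hat t\sqsubseteq s$ lies in the block of the longest common prefix of its two labels. Each of the $D$ low bits of a label is uniformly distributed, so the expected total size is at most $2k(D/2+1)\le k\log k+4k$.
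\end{proof}

Install these blocks. Finally, add the register of $R$, and join each terminal $t$ to $c_{h(\hat t)-1}(R)$ if that vertex is defined and adjacent to $t$. This charges at most $2k$ more vertices.

It remains to consider pairs with $\righty(s)<\lefty(t)$ and $\hat t\not\sqsubseteq s$. With $j=h(\hat t)\ge1$, we have
\[
y_{j-1}(R)\preceq s^{(j)}\prec\hat t\prec c_{j-1}(R).
\]
By~\eqref{eq:contain}, $c_{j-1}(R)$ contains $\lefty(t)$. This gives a path of length $h(s)-j+2$, which is shortest by Claim~\ref{cl:dist}.

The subgraph is therefore distance-preserving. Each of its branching vertices lies in $R\cup p(R)$, or is branching in $F$, or is charged. Their number is at most $2k+k+(k\log k+6k)$, which proves Theorem~\ref{thm:interval}~(a).

\subsection{From Boxes to Interval Graphs}

We turn to Theorem~\ref{thm:interval}~(b). Let $X$ be a set of $m$ points in the plane, no two of which share an $x$- or a $y$-coordinate. For $s,t\in X$ with $s_x<t_x$ and $s_y<t_y$, the \emph{box} $Q(s,t)$ is $[s_x,t_x]\times[s_y,t_y]$.

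A family $\cK$ of boxes is \emph{separable} if every $Q=Q(s,t)\in\cK$ has a value $\xi_Q\in(s_x,t_x)$, not the $x$-coordinate of a point of $X$, with the following property: the segment $\{\xi_Q\}\times[s_y,t_y]$ meets no other box of $\cK$ whose width is at most that of $Q$.

\begin{Lemma}\label{lm:transfer}
If $\cK$ is separable, then for every $q\ge1$ there is a unit interval graph $G$ with a set $R$ of $(q+2)m$ terminals such that $\bv(G,R)\ge q(|\cK|-m)$.
\end{Lemma}
\begin{proof}
Put $D=q|\cK|+2$ and $J=(qm+1)D$. For $0\le i<m$ and $0\le j\le J$, let the vertex $(i,j)$, in row $i$ and column $j$, be the unit interval with left end point $j-i/m$. Edges join equal or consecutive columns only, and $(i,j)$ is adjacent to $(i',j+1)$ exactly when $i\le i'$. So for $j<j'$ and $i\le i'$, every shortest path from $(i,j)$ to $(i',j')$ advances one column per step and never decreases its row.

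The terminals are the vertices of the first and last columns, together with $q$ copies of $X$. In copy $b\in\{0,\dots,q-1\}$, the point of $y$-rank $i\in\{0,\dots,m-1\}$ and $x$-rank $r\in\{1,\dots,m\}$ is placed at $(i,(bm+r)D)$.

Let $H$ be distance-preserving. It contains every row, since a row is the unique shortest path between its ends. Call a vertex \emph{marked} if it is a terminal or is branching. An unmarked vertex has no edges in $H$ except its two row edges. The marked vertices cut the rows into paths, which we call \emph{stretches}. We may assume that $H$ has fewer than $D-1$ branching vertices. Then between any two consecutive columns containing terminals there is a column with no marked vertex.

Fix a copy of $X$ and a box $Q=Q(s,t)\in\cK$. The value $\xi_Q$ lies between the $x$-coordinates of two consecutive points. Choose a column without marked vertices between the columns of these two points. A shortest path from $s$ to $t$ in $H$ crosses this column at some vertex $v_Q$, and it must contain the whole stretch $\sigma_Q$ through $v_Q$. Thus $\sigma_Q$ lies within the rows and columns spanned by $Q$.

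Suppose that $\sigma_Q=\sigma_{Q'}$ for a different box $Q'$ that is no wider than $Q$. Then $v_Q$ lies within the rows and columns spanned by $Q'$. So $Q'$ meets the segment of $Q$, contradicting separability. Different copies occupy disjoint ranges of columns, so we have found $q|\cK|$ distinct stretches. Their left ends are distinct marked vertices outside the first and last columns, and at most $qm$ of these are terminals.
\end{proof}

A box is \emph{empty} if it contains no point of $X$ other than its two defining corners. Two boxes \emph{overlap} if they intersect and can be named $Q(s,t)$ and $Q(s',t')$ with $s_x<s'_x<t_x<t'_x$. The next lemma is a form of an argument in~\cite{DHIKP}.

\begin{Lemma}\label{lm:sep}
A family of empty boxes, no two of which overlap, is separable.
\end{Lemma}
\begin{proof}
Fix $Q=Q(s,t)$. Consider the other boxes $Q(s',t')$ of the family that are no wider than $Q$ and meet $(s_x,t_x)\times[s_y,t_y]$. Such a box does not overlap $Q$, so its $x$-range is a proper subinterval of $[s_x,t_x]$. Since $Q$ is empty, we get $s'_y\le s_y$ and $t'_y\ge t_y$.

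Consequently, two of these boxes intersect whenever their $x$-ranges do, and the upper right corner of one is never the lower left corner of another. As they do not overlap, their $x$-ranges are nested or disjoint. The maximal $x$-ranges are thus finitely many disjoint closed proper subintervals of $[s_x,t_x]$. They leave an open interval uncovered, and we choose $\xi_Q$ there.
\end{proof}

\subsection{The Lattice}

Let $\lambda=2+\sqrt3$, and consider the lattice
\[
L=\{[a,b]:a,b\in\mathbb Z\},\qquad\text{where }[a,b]\text{ denotes the point }(b\sqrt3+a,\ b\sqrt3-a).
\]
No two of its points share a coordinate. The map $M(x,y)=(\lambda x,y/\lambda)$ sends $[a,b]$ to $[2a+3b,a+2b]$, so it is an automorphism of $L$. For $i\in\mathbb Z$, define
\[
z_{2i}=M^i[-1,1],\qquad z_{2i+1}=M^i[0,1].
\]
Thus $z_0=(\sqrt3-1,\sqrt3+1)$, $z_1=(\sqrt3,\sqrt3)$, $z_2=[1,1]=(\sqrt3+1,\sqrt3-1)$ and $z_3=[3,2]$. All the $z_n$ have positive coordinates. As $n$ grows, their $x$-coordinates increase and their $y$-coordinates decrease. Checking $n=1,2$ and applying $M$ gives
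\begin{equation}\label{eq:rec}
z_{n-1}+z_{n+1}=\begin{cases}2z_n&\text{if $n$ is odd},\\3z_n&\text{if $n$ is even}.\end{cases}
\end{equation}

\begin{Claim}\label{cl:empty}
A box $Q(s,t)$ with $s,t\in L$ is empty with respect to $L$ if and only if $t-s=z_n$ for some $n$.
\end{Claim}
\begin{proof}
The vectors $z_0,z_1$ form a basis of $L$. By~\eqref{eq:rec}, so do $z_n,z_{n+1}$ for every $n$. The cones spanned by these pairs cover the open positive quadrant. Hence a lattice vector with positive coordinates either is some $z_n$ or exceeds some $z_n$ in both coordinates. No $z_n$ exceeds another in both coordinates, and the claim follows.
\end{proof}

Let $L_0=\{[a,b]:a\text{ even}\}$. This is a sublattice of index two, and it does not contain $z_1-z_0=[1,0]$. Define
\[
\cK_\infty=\{Q(s,s+z_{2i}):i\in\mathbb Z,\ s\in L\}\ \cup\ \{Q(s,s+z_{2i+1}):i\in\mathbb Z,\ s\in M^iL_0\}.
\]

\begin{Lemma}\label{lm:lattice}
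No two boxes of $\cK_\infty$ overlap.
\end{Lemma}
\begin{proof}
Suppose that $Q(s,t)$ and $Q(s',t')$ intersect and that $s_x<s'_x<t_x<t'_x$. Both are empty, which forces $s'_y<s_y<t'_y<t_y$. The boxes $Q(s',t)$ and $Q(s,t')$ then lie in the union of the first two, and are empty as well. By Claim~\ref{cl:empty},
\[
t-s'=z_a,\qquad t'-s=z_b,\qquad\{t-s,\ t'-s'\}=\{z_i,z_j\}
\]
for some $a<i\le j<b$, where the inequalities come from comparing widths. Moreover $z_a+z_b=z_i+z_j$. With $e_n=z_{n+1}-z_n$, this reads
\[
e_a+\dots+e_{i-1}=e_j+\dots+e_{b-1}.
\]

By~\eqref{eq:rec}, $e_n-e_{n-1}$ equals $0$ for odd $n$ and $z_n$ for even $n$. So the $x$-coordinates of the $e_n$ are positive and non-decreasing, and hence the right side has no more terms than the left. The $y$-coordinates are negative and non-decreasing, so the left side has no more terms than the right. The two sides therefore have equally many terms, and it follows that $e_a=e_{b-1}$.

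This is possible only if $a$ is even and $b=a+2$, in which case $i=j=a+1$. By the definition of $\cK_\infty$, both $s$ and $s'$ then lie in $M^{a/2}L_0$. But $s'-s=z_{a+1}-z_a=M^{a/2}[1,0]$ does not, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}~(b)]
Let $X$ be the set of points of $L$ in a square of side $N$. Then $m=|X|=(1+o(1))N^2/(2\sqrt3)$. Let $\cK$ consist of the boxes of $\cK_\infty$ that lie in the square. By Claim~\ref{cl:empty} and Lemmas~\ref{lm:sep} and~\ref{lm:lattice}, $\cK$ is separable.

Let $|i|\le\log_\lambda(N/\log N)$ and $n\in\{2i,2i+1\}$. The coordinates of $z_n$ are $O(N/\log N)$. So the points $s$ for which $Q(s,s+z_n)$ lies in the square form an axis-parallel rectangle with sides $(1-o(1))N$. Its image under $M^{-i}$ has the same area, and both of its sides are at least $(1-o(1))\log N$. Uniformly in $i$, this image contains $(1+o(1))m$ points of $L$ and $(\frac12+o(1))m$ points of $L_0$.

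Each such $i$ therefore contributes $(\frac32+o(1))m$ boxes to $\cK$. There are $(1+o(1))\log_\lambda m$ values of $i$, so
\[
|\cK|\ge\left(\tfrac32-o(1)\right)m\log_\lambda m=(c-o(1))\,m\log m.
\]
Given $k$, choose $N$ so that $m=(1+o(1))k/\log k$, and apply Lemma~\ref{lm:transfer} with $q=\lfloor k/m\rfloor-2$. Since $qm=(1-o(1))k$ and $\log m=(1-o(1))\log k$, the theorem follows.
\end{proof}

\section{Conclusion}

We determined the order of growth of the number of branching vertices for strongly chordal graphs and for every value of the leafage, and its asymptotic value for chordal graphs. For interval graphs a gap remains. Does $\bv_\cI(k)/(k\log k)$ converge, and where in $[0.789,1]$ does the limit lie?

It would also be interesting to know whether $O(k\log k)$ branching vertices suffice for natural non-chordal classes, such as permutation graphs, where Lemma~\ref{lm:path} is not available.

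\end{document}
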